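\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GAP}{\operatorname{GAP}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbR}{\mathbb R}

\begin{document}

\title{Gaps in the chromatic numbers of subgraphs under GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

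\begin{abstract}
We show that GCH is consistent with an $\aleph_2$-chromatic graph having no
$\aleph_1$-chromatic subgraph, so GCH does not give a positive answer to
Galvin's problem of 1973. Moreover, it is consistent with GCH that for every
successor $\lambda$ of a regular cardinal there is a graph of size and
chromatic number $\lambda$ in which each subgraph is either countably chromatic
or $\lambda$-chromatic. No large cardinals are used.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Our starting point is Shelah's work \cite{Sh347,Sh1006,Sh1018} on graphs of
chromatic number $>\kappa$ whose small subgraphs have chromatic number
$\le\kappa$. The proofs below use no result of those papers.

The construction in \cite{Sh1018} turns any such example into one of chromatic
number exactly $\kappa^+$, by building a new graph. Whether a
$\kappa^+$-chromatic graph can always be found \emph{inside} the given one is
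an older problem. Galvin \cite{Ga} asked whether a graph of chromatic number
$\lambda$ must have a subgraph of chromatic number $\mu$ for every infinite
$\mu<\lambda$. Here the subgraph may have any size and need not be induced, so
a counterexample is an extreme form of incompactness.

The answer is positive for $\mu=\aleph_0$. Galvin showed that a positive answer
for induced subgraphs makes the function $\theta\mapsto2^\theta$ one-to-one.
Komj\'ath \cite{Ko} forced an $\aleph_2$-chromatic graph with no
$\aleph_1$-chromatic subgraph; in his model $2^{\aleph_0}=\aleph_3$. Shelah
\cite{Sh347} proved that if $V=L$ there is no such graph on $\aleph_2$ nodes.
To our knowledge it has remained open whether GCH gives a positive answer.

GCH is known to be consistent with large gaps between a graph and its subgraphs
\emph{of smaller cardinality}: see Baumgartner \cite{Ba}, Shelah \cite{Sh347},
Rinot \cite{Ri}, and Lambie-Hanson and Rinot \cite{LR}. Those gaps occur in
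$L$. For Galvin's problem one has to control all the subgraphs.

\begin{definition}\label{d:gap}
1) $\ch(G)$ is the chromatic number of $G$, and $\Spec(G)$ is the set of
uncountable cardinals of the form $\ch(G')$, where $G'$ is a subgraph of $G$,
not necessarily induced.

\noindent
2) $\GAP(\lambda)$ means that some graph $G$ with $\lambda$ nodes has
$\Spec(G)=\{\lambda\}$.
\end{definition}

Such a graph has chromatic number $\lambda$, and all its subgraphs with fewer
than $\lambda$ nodes are countably chromatic. So $\GAP(\lambda)$ strengthens
the statement ${\rm INC}_{\rm chr}[\lambda,\lambda,\aleph_0]$ of
\cite{Sh1018}.

\begin{theorem}\label{t:main}
Assume {\rm GCH}.

\noindent
1) If $\lambda$ is the successor of a regular uncountable cardinal, then some
set forcing preserves cofinalities and {\rm GCH} and forces $\GAP(\lambda)$.

\noindent
2) Some class forcing preserves {\rm ZFC}, cofinalities and {\rm GCH} and
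forces $\GAP(\lambda)$ for all successors $\lambda$ of regular cardinals.

\noindent
3) In the model of part 2), for every set $A$ of successors of regular
cardinals there is a graph $G$ with
$\Spec(G)=\{\sup B:\emptyset\ne B\subseteq A\}$.
\end{theorem}

Together with Shelah's result in $L$, this shows that $\GAP(\aleph_2)$ is
independent of ZFC + GCH.

Here is the plan. Let $\lambda=\sigma^+$. In \S1 we add a graph $G$ on
$\lambda$ and, for each $f:\lambda\to\sigma$, a countable colouring which is
proper on the edges separated by $f$. To keep GCH we add no sequences of length
$\sigma$. The difficulty is to show that $G$ itself does not become countably
chromatic, since the neighbours of a node $\delta$ must be chosen before the
values $f(\delta)$ are known. We prepare a condition for each possible list of
these values. A principle $\Tw(\sigma)$ then guarantees that for some $\delta$
one of the prepared neighbours gets the colour of $\delta$. In \S2 we force
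$\Tw(\sigma)$ and deduce the theorem.

Two ideas are borrowed. Systems of conditions indexed by the possible values at
a limit point come from Shelah's consistency proofs for uniformization, see
\cite{Sh64,Sh186}. Adding a graph together with local colourings by small
conditions, and joining isomorphic conditions by an edge, follows Baumgartner
\cite{Ba} and Komj\'ath \cite{Ko}.

Throughout, $\sigma$ is regular and uncountable and $\lambda=\sigma^+$. We write
$q\le p$ when $q$ is the stronger condition. A sequence is \emph{continuous} if
its term at each limit index is the (coordinatewise) union of the earlier
terms. A forcing is \emph{$\theta$-strategically closed} if, in the usual game
of building a decreasing sequence, the player moving at even and limit stages
has a strategy to get through all stages $<\theta$.

\section{A twinning principle and the gap it produces}

\begin{definition}\label{d:graded}
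1) A \emph{digraph} is a set of nodes with a set of arrows $x\to y$, $x\ne y$.
The set $\cone(x)$ consists of $x$ and all nodes reachable from $x$ along
arrows. We also write $s$ for the set of nodes of a digraph $s$.

\noindent
2) For $(m,k)\in\omega\times\omega$ let $\lev(m,k)=m$. A \emph{graded
colouring} of $s$ is a function $c:s\to\omega\times\omega$ such that $x\to y$
implies $\lev c(x)\ge\lev c(y)$. It may have \emph{monochromatic} arrows, that
is, arrows $x\to y$ with $c(x)=c(y)$.

\noindent
3) Let $s$ be an induced subdigraph of $s'$ and $c$ a graded colouring of $s$.
A \emph{clean extension} of $c$ to $s'$ is a graded colouring of $s'$ extending
$c$ whose monochromatic arrows all lie in $s$. We write $s\sqsubseteq s'$ if
every graded colouring of $s$ has a clean extension to $s'$.

\noindent
4) $s$ is \emph{good} if $\emptyset\sqsubseteq s$, that is, if $s$ has a graded
colouring with no monochromatic arrow.
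\end{definition}

\begin{claim}\label{c:clean}
1) The relation $\sqsubseteq$ is transitive. If $s$ is the union of a
continuous $\sqsubseteq$-increasing sequence $\langle s_i:i<j\rangle$, then
$s_i\sqsubseteq s$ for all $i<j$.

\noindent
2) Suppose $s\sqsubseteq s'$, no arrow leads from $s$ to $s'\setminus s$, and
$x\in s'$ satisfies $\cone(x)\cap s=\emptyset$. Then for every $k<\omega$, every
graded colouring of $s$ has a clean extension to $s'$ giving $x$ the colour
$(0,k)$.
\end{claim}

\begin{proof}
1) Take clean extensions one step at a time, and unions at limits.

\noindent
2) Let $c'$ be any clean extension. Choose a one-to-one
$e:\omega\times\omega\to\omega$ with $e(c'(x))=k$. Recolour each
$y\in\cone(x)$ by $(0,e(c'(y)))$, and raise by one the level of every other
node of $s'\setminus s$. Arrows inside $\cone(x)$, and arrows between raised
nodes, still respect levels and are not monochromatic. Every other arrow not in
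$s$ leads from a raised node to a node of strictly lower level.
\end{proof}

\begin{definition}\label{d:tw}
$\Tw(\sigma)$ means that there are $H$, $\langle c_\xi:\xi<\lambda\rangle$ and
$\langle W_v:v\in H\rangle$ such that:
\begin{enumerate}
\item[$(a)$] $H$ is a digraph with $\lambda$ nodes, and at most $\sigma$ arrows
leave each node;
\item[$(b)$] each $c_\xi$ is a graded colouring of $H$;
\item[$(c)$] $W_v\subseteq\lambda$ and $|W_v|\le\sigma$;
\item[$(d)$] whenever $\nu_v:W_v\to\sigma$ and $n_v<\omega$ for $v\in H$, there
is an arrow $v\to u$ such that $n_v=n_u$, the set
\[
w(v,u)=\{\xi<\lambda:c_\xi(v)=c_\xi(u)\}
\]
is a subset of $W_v\cap W_u$ of cardinality $<\sigma$, and $\nu_v,\nu_u$ agree
on $w(v,u)$.
\end{enumerate}
\end{definition}

For the rest of this section assume GCH.

\begin{definition}\label{d:P}
By recursion we define forcing notions $\bbP_\zeta$ for $\zeta\le\lambda^+$,
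and choose $\bbP_\zeta$-names $\dot f_\zeta$ for functions from $\lambda$ to
$\sigma$, for $\zeta<\lambda^+$. A condition in $\bbP_\zeta$ is a pair
$p=(s^p,\langle g^p_\xi:\xi\in\supp(p)\rangle)$ such that:
\begin{enumerate}
\item[$(a)$] $s^p$ is a good digraph whose set of nodes is an ordinal
$<\lambda$, and $\gamma\to\beta$ implies $\gamma>\beta$;
\item[$(b)$] $\supp(p)\subseteq\zeta$ has cardinality $<\lambda$, and each
$g^p_\xi$ is a graded colouring of $s^p$;
\item[$(c)$] for $\xi\in\supp(p)$, the pair
$p\rest\xi=(s^p,\langle g^p_\eta:\eta\in\supp(p)\cap\xi\rangle)$ belongs to
$\bbP_\xi$ and forces $\dot f_\xi(\gamma)=\dot f_\xi(\beta)$ for every
$g^p_\xi$-monochromatic arrow $\gamma\to\beta$.
\end{enumerate}
Let $q\le p$ if $s^p\sqsubseteq s^q$, $\supp(p)\subseteq\supp(q)$, and
$g^p_\xi\subseteq g^q_\xi$ for $\xi\in\supp(p)$.

For $\zeta<\lambda^+$ we have $|\bbP_\zeta|\le\lambda$. So by the usual
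bookkeeping we can arrange that every nice $\bbP_\zeta$-name for a function
from $\lambda$ to $\sigma$ is $\dot f_\xi$ for some $\xi\ge\zeta$. Put
$\bbP(\lambda)=\bbP_{\lambda^+}$.
\end{definition}

Clause (c) is always checked by induction on $\xi$. If an arrow was already
monochromatic in a condition being extended, the required equality is already
forced. So only new monochromatic arrows need attention.

\begin{claim}\label{c:P}
Let $\xi\le\zeta\le\lambda^+$.

\noindent
1) If $p\in\bbP_\zeta$, $q\in\bbP_\xi$ and $q\le p\rest\xi$, then some $r\le p$
in $\bbP_\zeta$ has $r\rest\xi=q$. Hence $\bbP_\xi$ is a complete subforcing of
$\bbP_\zeta$, and if $p$ forces a value for $\dot f_\xi(\beta)$ then so does
$p\rest\xi$.

\noindent
2) The union of a continuous decreasing sequence of length $<\lambda$ in
$\bbP_\zeta$ is a condition and a lower bound.

\noindent
3) If $s^p=s^q$ and $g^p_\eta=g^q_\eta$ for all $\eta\in\supp(p)\cap\supp(q)$,
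then the union of $p$ and $q$ is a common extension.

\noindent
4) For $\beta<\lambda$ and $\eta<\zeta$, densely many $p\in\bbP_\zeta$ have
$\beta\in s^p$ and $\eta\in\supp(p)$.

\noindent
5) $\bbP(\lambda)$ is $\lambda$-strategically closed, is $\lambda^+$-c.c., and
has cardinality $\lambda^+$. It preserves cofinalities and {\rm GCH}.
\end{claim}

\begin{proof}
For 1), add to $q$ clean extensions to $s^q$ of the colourings $g^p_\eta$ with
$\eta\ge\xi$. Part 2) uses \ref{c:clean}(1). For 4), add isolated nodes and, if
$\eta$ is not in the support, a graded colouring $g_\eta$ with no monochromatic
arrow. In none of 1)--4) does a new monochromatic arrow appear.

In 5), the strategy is to take unions at limits. The chain condition follows
from 3) and the $\Delta$-system lemma, as $\lambda^{<\lambda}=\lambda$. So
cofinalities are preserved, and counting nice names gives GCH.
\end{proof}

\begin{claim}\label{c:main}
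If $\Tw(\sigma)$ holds, then $\bbP(\lambda)$ forces $\GAP(\lambda)$.
\end{claim}

\begin{proof}
Let $G$ be the graph on $\lambda$ obtained from the union of the digraphs in
the generic filter by forgetting directions. Let
$g_\xi:\lambda\to\omega\times\omega$ be the union of the $\xi$-th colourings.
\begin{enumerate}
\item[$\boxplus_1$] If $G'$ is a subgraph of $G$ and $\ch(G')\le\sigma$, then
$\ch(G')\le\aleph_0$.
\end{enumerate}
[Why? Extend a proper colouring of $G'$ to a function $f:\lambda\to\sigma$. By
the chain condition and the bookkeeping, $f$ is the value of some $\dot f_\xi$.
By \ref{d:P}(c), $g_\xi$ is a proper colouring of $G'$.]

\smallskip
It remains to show that $\ch(G)>\aleph_0$. Suppose instead that $p_*$ forces
that $\dot h:\lambda\to\omega$ is a proper colouring of $G$. We may fix
$\zeta\in[\lambda,\lambda^+)$ such that $p_*\in\bbP_\zeta$ and $\dot h$ is a
$\bbP_\zeta$-name. From now on all conditions are in $\bbP_\zeta$. Fix a
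witness to $\Tw(\sigma)$. As $|\zeta|=\lambda$, we may rename indices so that
the colourings are $\langle c_\xi:\xi<\zeta\rangle$ and the sets $W_v$ and
$w(v,u)$ are subsets of $\zeta$.

A \emph{task} is a triple $(v,t,n)$, where $v\in H$, $n<\omega$, and $t$ is a
function into $\sigma$ with $\Dom(t)\in[\zeta]^{<\sigma}$. There are $\lambda$
tasks. We say that $(r,\beta)$ \emph{fulfils $(v,t,n)$ over $q$} when:
\begin{enumerate}
\item[$\boxplus_2$]
\begin{enumerate}
\item[$(a)$] $r\le q$, $\beta\in s^r$ and $\cone(\beta)\cap s^q=\emptyset$;
\item[$(b)$] $g^r_\xi(\beta)=c_\xi(v)$ for every $\xi\in\supp(q)$;
\item[$(c)$] $r$ forces $\dot h(\beta)=n$, and forces
$\dot f_\xi(\beta)=t(\xi)$ for every $\xi\in\Dom(t)$.
\end{enumerate}
\end{enumerate}
Since arrows go downward, $\cone(\beta)$ does not change when $r$ is extended.

A condition $q$ \emph{rejects} a task if no pair fulfils it over $q$. It
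\emph{accepts} the task if no $q'\le q$ rejects it. These two properties are
mutually exclusive, both pass to extensions, and every condition has an
extension with one of them. By \ref{c:P}(2),(4) we can therefore fix a
continuous decreasing sequence $\langle q_i:i<\lambda\rangle$ below $p_*$ such
that each task is accepted or rejected by some $q_i$, and each $\xi<\zeta$ is
in some $\supp(q_i)$. Call a task \emph{accepted} if some $q_i$ accepts it.

The main point is:
\begin{enumerate}
\item[$\boxplus_3$] For each $v\in H$ there are $\nu_v:W_v\to\sigma$ and
$n_v<\omega$ such that:
\begin{enumerate}
\item[$(a)$] $(v,\nu_v\rest w,n_v)$ is accepted for every
$w\in[W_v]^{<\sigma}$;
\item[$(b)$] if $v\to u$ and $w(v,u)\in[W_v]^{<\sigma}$, then
$(u,\nu_v\rest w(v,u),n_v)$ is not accepted.
\end{enumerate}
\end{enumerate}
This gives the desired contradiction. Indeed, let $v\to u$ be the arrow
provided by \ref{d:tw}(d), and let $w=w(v,u)$. Then
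$(u,\nu_u\rest w,n_u)=(u,\nu_v\rest w,n_v)$. This task is accepted by (a) for
$u$, and is not accepted by (b) for $v$.

\smallskip
To prove $\boxplus_3$, fix $v$ and put $W=W_v$. As $\sigma^{<\sigma}=\sigma$,
there are at most $\sigma$ tasks $(u,t,n)$ such that $\Dom(t)\subseteq W$ and
either $u=v$ or $v\to u$. Choose $q$ among the $q_i$ so that $q$ accepts or
rejects each of these tasks and $W\subseteq\supp(q)$.

Write $W=\bigcup_{\varepsilon<\sigma}W^\varepsilon$, a non-decreasing union of
sets of cardinality $<\sigma$. For each $\varepsilon$ list the triples
$(u,t,n)$ such that
\[
v\to u,\quad t:W^\varepsilon\to\sigma,\quad w(v,u)\subseteq W^\varepsilon,
\quad (u,t\rest w(v,u),n)\text{ is accepted}.
\]
Each list has at most $\sigma$ entries. Concatenate the lists in the order of
$\varepsilon$. We get a sequence $\langle(u_j,t_j,n_j):j<j_*\rangle$ with
$j_*<\lambda$, in which the sets $\Dom(t_j)$ are non-decreasing. Let
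$D_j=\bigcup_{i<j}\Dom(t_i)$.

\begin{enumerate}
\item[$\boxplus_4$] There are ordinals $\beta_j$ for $j<j_*$, and conditions
\[
p^j_\nu=(s_j,\langle g^j_{\xi,\nu}:\xi\in a_j\rangle)
\qquad(j\le j_*,\ \nu\in{}^W\sigma),
\]
where $s_j$ and $a_j$ do not depend on $\nu$, such that:
\begin{enumerate}
\item[$(a)$] $p^0_\nu=q$, and $p^j_\nu\le p^i_\nu$ for $i<j$;
\item[$(b)$] for fixed $j$ and $\xi$, the colouring $g^j_{\xi,\nu}$ depends only
on $\nu\rest(D_j\cap(\xi+1))$;
\item[$(c)$] $\beta_j\in s_{j+1}$ and $\cone(\beta_j)\cap s_j=\emptyset$;
\item[$(d)$] for limit $j$, the digraph $s_j$ is $\bigcup_{i<j}s_i$ together
with one top node, which has arrows exactly to the $\beta_i$ for $i<j$;
\item[$(e)$] if $t_j\subseteq\nu$ then $p^{j+1}_\nu$ forces
$\dot h(\beta_j)=n_j$;
\item[$(f)$] if $\xi\in a_j$ then
$\lev g^{j+1}_{\xi,\nu}(\beta_j)\le\lev c_\xi(v)$;
\item[$(g)$] if $\xi\in a_j$ and $g^{j+1}_{\xi,\nu}(\beta_j)=c_\xi(v)$, then
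$\xi\in W$ and $p^{j+1}_\nu\rest\xi$ forces $\dot f_\xi(\beta_j)=\nu(\xi)$.
\end{enumerate}
\end{enumerate}
[Why? We use recursion on $j$. Note first that once $s_j$ is constructed:
\begin{enumerate}
\item[$(*)$] every graded colouring of $s_j$ has bounded levels on
$\{\beta_i:i<j\}$.
\end{enumerate}
This is clear for finite $j$. For infinite $j$, clause (d) gives a node of
$s_j$ with arrows to all but finitely many of these $\beta_i$.

\medskip\noindent
\underline{Case 1}: From $j$ to $j+1$.

As $D_j\subseteq\Dom(t_j)$, clause (b) shows that $p^j_\nu$ is the same
condition for all $\nu\supseteq t_j$. It extends $q$, and $q$ accepts
$(u_j,t_j\rest w(v,u_j),n_j)$. So some $(r,\beta_j)$ fulfils this task over it.
Let $s_{j+1}=s^r$ and $a_{j+1}=\supp(r)$. For $\xi\in a_{j+1}$ and arbitrary
$\nu$, define $g^{j+1}_{\xi,\nu}$ as follows.
\begin{enumerate}
\item[$\bullet_1$] If $\nu$ and $t_j$ agree on $\Dom(t_j)\cap(\xi+1)$, take
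$g^r_\xi$.
\item[$\bullet_2$] If they do not, and $\xi\in a_j$, take a clean extension of
$g^j_{\xi,\nu}$ giving $\beta_j$ a colour of level $0$ different from
$c_\xi(v)$. It exists by \ref{c:clean}(2), and we choose it as a function of
$\xi$ and $g^j_{\xi,\nu}$.
\item[$\bullet_3$] Otherwise take a fixed graded colouring of $s_{j+1}$ with no
monochromatic arrow.
\end{enumerate}
By (b) for $j$, in case $\bullet_1$ too the new colouring extends
$g^j_{\xi,\nu}$ when $\xi\in a_j$. If $\bullet_1$ applies at $\xi$, it applies
at all smaller coordinates. Then $p^{j+1}_\nu\rest\xi=r\rest\xi$, so
\ref{d:P}(c) holds at $\xi$. Cases $\bullet_2$ and $\bullet_3$ create no new
monochromatic arrow. Thus $p^{j+1}_\nu$ is a condition, and (a), (b), (c), (e)
hold.

Let $\xi\in a_j$. In case $\bullet_2$, clauses (f) and (g) are immediate. In
case $\bullet_1$ the colour of $\beta_j$ is $c_\xi(u_j)$. Clause (f) holds as
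$v\to u_j$ and $c_\xi$ is graded. If this colour is $c_\xi(v)$, then
$\xi\in w(v,u_j)\subseteq\Dom(t_j)\subseteq W$. So $r$ forces
$\dot f_\xi(\beta_j)=t_j(\xi)=\nu(\xi)$, and by \ref{c:P}(1) so does
$r\rest\xi=p^{j+1}_\nu\rest\xi$. This proves (g).

\medskip\noindent
\underline{Case 2}: $j$ is a limit ordinal.

Define $s_j$ by (d). We check that $s_i\sqsubseteq s_j$ for $i<j$. Given a
graded colouring of $s_i$, extend it cleanly to $s_k$ by recursion on
$k\in(i,j]$. At successor steps use \ref{c:clean}(2) to give the new node
$\beta_{k-1}$ level $0$. By $(*)$ for $i$, the levels of all the $\beta$'s stay
bounded. So at limit steps we can give the top node a level above all of them.

Let $a_j=\bigcup_{i<j}a_i$. For $\xi\in a_j$ take the union of the colourings
$g^i_{\xi,\nu}$. Its levels on $\{\beta_i:i<j\}$ are bounded, by $(*)$ for the
first $i$ with $\xi\in a_i$ and by (f) from then on. Give the top node the
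colour $(m,0)$, where $m$ is least above these levels. This defines
$g^j_{\xi,\nu}$, preserves (b), and creates no new monochromatic arrow. So
$\boxplus_4$ holds.]

\medskip
Form $s^*$ by adding to $s_{j_*}$ one more top node $\delta$, with arrows
exactly to the $\beta_j$ for $j<j_*$. By $(*)$ we have
$s_{j_*}\sqsubseteq s^*$. For $\xi\in a_{j_*}$ extend $g^{j_*}_{\xi,\nu}$ to a
colouring $g^*_{\xi,\nu}$ of $s^*$ as follows. If $\xi\in\supp(q)$, give
$\delta$ the colour $c_\xi(v)$. Otherwise give it the colour $(m,0)$, where $m$
is least above the levels of all the $\beta_j$. By $\boxplus_4$(f) and (b), the
colouring $g^*_{\xi,\nu}$ is graded and depends only on $\nu\rest(\xi+1)$.

\begin{enumerate}
\item[$\boxplus_5$] There are $\nu\in{}^W\sigma$ and a condition $r$ such that
$s^*\sqsubseteq s^r$, $g^*_{\xi,\nu}\subseteq g^r_\xi$ for all
$\xi\in a_{j_*}$, and $r$ forces $\dot f_\xi(\delta)=\nu(\xi)$ for all
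$\xi\in W$.
\end{enumerate}
[Why? Let $\langle\xi_k:k<k_*\rangle$ list $a_{j_*}$ in increasing order, and
put $\xi_{k_*}=\zeta$. Recall that $W\subseteq a_{j_*}$. We construct a
continuous decreasing sequence of conditions $r_k\in\bbP_{\xi_k}$ for
$k\le k_*$, together with $\nu\rest\xi_k$, so that $r_k$ meets the requirements
of $\boxplus_5$ for all $\xi<\xi_k$. Start with $r_0=(s^*,\emptyset)$, and use
\ref{c:P}(2) at limits.

Given $r_k$, let $\xi=\xi_k$. Choose $r'\le r_k$ in $\bbP_\xi$ deciding
$\dot f_\xi(\delta)$. If $\xi\in W$, let $\nu(\xi)$ be the decided value. Now
$g^*_{\xi,\nu}$ is determined, and $r'\le p^j_\nu\rest\xi$ for all $j\le j_*$,
however $\nu$ is continued. Obtain $r_{k+1}$ by adding to $r'$, at coordinate
$\xi$, a clean extension of $g^*_{\xi,\nu}$ to $s^{r'}$.

We check \ref{d:P}(c) at $\xi$. For a monochromatic arrow inside $s_{j_*}$, the
required equality is forced by $p^{j_*}_\nu\rest\xi$. Any other monochromatic
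arrow has the form $\delta\to\beta_j$. In that case $\xi\in\supp(q)\subseteq
a_j$ and the common colour is $c_\xi(v)$. By $\boxplus_4$(g), $\xi\in W$ and
$r'$ forces $\dot f_\xi(\beta_j)=\nu(\xi)=\dot f_\xi(\delta)$. So $r_{k+1}$ is
a condition. Finally let $r=r_{k_*}$.]

\medskip
Extend $r$ so that it forces $\dot h(\delta)=n$ for some $n$. We show that
$\nu_v=\nu$ and $n_v=n$ satisfy $\boxplus_3$. Note that $r\le p^j_\nu$ for all
$j\le j_*$.

By $\boxplus_4$(c), $\cone(\delta)$ is disjoint from $s^q$. Hence, for every
$w\in[W]^{<\sigma}$, the pair $(r,\delta)$ fulfils $(v,\nu\rest w,n)$ over $q$.
So $q$ does not reject this task, and therefore accepts it. This is
$\boxplus_3$(a).

Suppose that $\boxplus_3$(b) fails for $u$. Since $\sigma$ is regular, there is
$\varepsilon$ with $w(v,u)\subseteq W^\varepsilon$. Then
$(u,\nu\rest W^\varepsilon,n)=(u_j,t_j,n_j)$ for some $j$. By $\boxplus_4$(e),
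$r$ forces $\dot h(\beta_j)=n=\dot h(\delta)$. This is impossible, because
$\delta\to\beta_j$ and $r\le p_*$.

So $\boxplus_3$ holds, and hence $\ch(G)>\aleph_0$. By $\boxplus_1$ we get
$\Spec(G)=\{\lambda\}$.
\end{proof}

\section{Forcing the principle and conclusions}

Assume GCH. For $a\subseteq\lambda$ let
$N(a)=\{(\gamma,\alpha)\in a\times a:\gamma<\alpha\}$. We call $\gamma$ the
\emph{left end} of $(\gamma,\alpha)$, and we say that $(\gamma',\alpha')$ is
\emph{nested in} $(\gamma,\alpha)$ if $\gamma<\gamma'<\alpha'<\alpha$.

\begin{definition}\label{d:A}
A condition in $\bbA(\sigma)$ is a triple
$p=(a^p,H^p,\langle c^p_\xi:\xi\in a^p\rangle)$ such that:
\begin{enumerate}
\item[$(a)$] $a^p\in[\lambda]^{<\sigma}$;
\item[$(b)$] $H^p$ is a good digraph on $N(a^p)$, and $v\to u$ implies that $u$
is nested in $v$;
\item[$(c)$] each $c^p_\xi$ is a graded colouring of $H^p$;
\item[$(d)$] if $v\to u$ is $c^p_\xi$-monochromatic, then $\xi$ is smaller than
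the left end of $v$.
\end{enumerate}
Let $q\le p$ if:
\begin{enumerate}
\item[$(e)$] $a^p\subseteq a^q$, $H^p\sqsubseteq H^q$, and
$c^p_\xi\subseteq c^q_\xi$ for $\xi\in a^p$;
\item[$(f)$] for $\xi\in a^q\setminus a^p$, no arrow of $H^p$ is
$c^q_\xi$-monochromatic.
\end{enumerate}
\end{definition}

By \ref{c:clean}(1), the union of a continuous decreasing sequence of length
$<\sigma$ is a lower bound. So $\bbA(\sigma)$ is $\sigma$-strategically closed.
Any $\xi<\lambda$ can be added to $a^p$: make the new nodes isolated, and let
$c_\xi$ have no monochromatic arrow.

Call $p_0,p_1$ \emph{twins with root $b$} if $b=a^{p_0}\cap a^{p_1}$ is an
initial segment of both $a^{p_0}$ and $a^{p_1}$, and there is an order
isomorphism from $a^{p_0}$ onto $a^{p_1}$ which carries $p_0$ to $p_1$. This
isomorphism fixes $b$ pointwise.

\begin{claim}\label{c:amalg}
Let $p_0,p_1$ be twins with root $b$.

\noindent
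1) They have a common extension.

\noindent
2) Suppose that the isomorphism sends $v\in H^{p_0}$ to $u\in H^{p_1}$, that
the left end of $v$ is not in $b$, and that $u$ is nested in $v$. Then some
common extension $q$ contains the arrow $v\to u$ and satisfies
$\{\xi\in a^q:c^q_\xi(v)=c^q_\xi(u)\}=b$.
\end{claim}

\begin{proof}
Let $a^q=a^{p_0}\cup a^{p_1}$. The arrows of $H^q$ are those of $H^{p_0}$ and
$H^{p_1}$, and in part 2) also $v\to u$. Both $H^{p_\ell}$ are induced
subdigraphs of $H^q$. Since $b$ is an initial segment, an arrow starting in
$N(b)$ ends in $N(b)$.
\begin{enumerate}
\item[$\boxplus$] $H^{p_\ell}\sqsubseteq H^q$ for $\ell=0,1$.
\end{enumerate}
[Why? Let $c$ be a graded colouring of $H^{p_\ell}$, and let
$\iota:H^{p_{1-\ell}}\to H^{p_\ell}$ be the isomorphism. By goodness there is a
proper colouring $d:H^{p_{1-\ell}}\to\omega$. Give each
$x\in H^{p_{1-\ell}}\setminus N(b)$ the colour
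\[
(\lev c(\iota x)+1,\ d(x)).
\]
The remaining new nodes are isolated; colour them arbitrarily. Arrows between
new nodes respect levels and are not monochromatic, and arrows from new nodes
into $N(b)$ strictly decrease the level. This settles part 1). It also settles
part 2) for $\ell=1$, since then $v$ gets level $\lev c(u)+1$.

In part 2) with $\ell=0$, choose $d$ so that $(0,d(u))\ne c(v)$, and recolour
each $x\in\cone(u)$ by $(0,d(x))$. The left end of $u$ is above $b$, so
$\cone(u)$ consists of new nodes. No arrow leaves $\cone(u)$. Apart from
$v\to u$, every arrow entering it comes from a new node of positive level. So
we again have a clean extension.]

\smallskip
For $\xi\in b$ let $c^q_\xi$ extend $c^{p_0}_\xi\cup c^{p_1}_\xi$, with
arbitrary values on the remaining nodes, which are isolated. In part 2) the
arrow $v\to u$ is then monochromatic, as allowed by \ref{d:A}(c),(d). For
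$\xi\in a^{p_\ell}\setminus b$ let $c^q_\xi$ be a clean extension of
$c^{p_\ell}_\xi$. Then $q$ is a condition, and in part 2) the colours of $v$
and $u$ agree exactly for $\xi\in b$.

It remains to check \ref{d:A}(f). Let $\xi\in a^{p_\ell}\setminus b$. A
$c^q_\xi$-monochromatic arrow of $H^{p_{1-\ell}}$ would also belong to
$H^{p_\ell}$, so it would lie in $N(b)$. As $\xi$ is above $b$, this
contradicts \ref{d:A}(d) for $p_\ell$.
\end{proof}

The second alternative in the next claim is needed only for Theorem
\ref{t:main}(2).

\begin{claim}\label{c:tw}
1) $\bbA(\sigma)$ is $\lambda$-c.c., has cardinality $\lambda$, and preserves
cofinalities and {\rm GCH}.

\noindent
2) Let $\dot\bbR$ be an $\bbA(\sigma)$-name for either the trivial forcing or,
if $\sigma$ is the successor of a regular uncountable cardinal, the forcing
$\bbP(\sigma)$. Then $\bbA(\sigma)*\dot\bbR$ forces $\Tw(\sigma)$.
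\end{claim}

\begin{proof}
Let $S=\{\alpha<\lambda:\cf(\alpha)=\sigma\}$. By Fodor's lemma and
$\sigma^{<\sigma}=\sigma$ we have:
\begin{enumerate}
\item[$\boxplus_1$] if each $\alpha$ in a stationary subset of $S$ is assigned
a set $a_\alpha\in[\lambda]^{<\sigma}$ and one of $\sigma$ types, then
$a_\alpha\cap\alpha$ and the type are constant on a stationary set.
\end{enumerate}

\noindent
1) There are $\sigma$ isomorphism types of conditions. Given
$\langle p_\alpha:\alpha\in S\rangle$, apply $\boxplus_1$, and choose
$\alpha<\alpha'$ in the resulting set with $a^{p_\alpha}\subseteq\alpha'$. Then
$p_\alpha,p_{\alpha'}$ are twins, hence compatible. The rest follows from
strategic closure and counting.

\smallskip\noindent
2) Let $H$ and $c_\xi$ be the unions of the corresponding objects in the generic
filter, so $H$ is a digraph on $N(\lambda)$. Let $W_{(\gamma,\alpha)}=\gamma$.
Clauses (a)--(c) of \ref{d:tw} are clear. For clause (d), suppose that a given
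condition forces $\dot\nu_v:W_v\to\sigma$ and $\dot n_v<\omega$ for all $v$. We
work below that condition.

The forcing $\bbA(\sigma)$ adds no sequences of length $<\sigma$, so all
conditions of $\dot\bbR$ belong to $V$. We may thus restrict ourselves to the
dense set of pairs $(p,x)$ such that $x\in V$ and $p$ forces $x\in\dot\bbR$.
This set is closed under unions of continuous decreasing sequences of length
$<\sigma$. If $\dot\bbR$ is trivial, ignore $x$ in what follows. Otherwise $x$
consists of a digraph on an ordinal $<\sigma$ and colourings indexed by a set
$\supp(x)\in[\lambda]^{<\sigma}$.

For $v=(\gamma,\alpha)\in N(S)$, close off in $\omega$ steps to get a condition
$(p_v,x_v)$ such that, writing $a_v=a^{p_v}$:
\begin{enumerate}
\item[$\boxplus_2$] $\{\gamma,\alpha\}\cup\supp(x_v)\subseteq a_v$, and
$(p_v,x_v)$ decides $\dot n_v$ and $\dot\nu_v(\xi)$ for all
$\xi\in a_v\cap\gamma$.
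\end{enumerate}
The \emph{type} of $v$ consists of $v$, $p_v$, $x_v$ and the decided values,
transported along the order isomorphism of $a_v$ with its order type. In $x_v$
only the indices of the colourings are transported; its digraph is left as it
is. There are $\sigma$ types.

We apply $\boxplus_1$ twice. For each $\gamma\in S$ there is a stationary
$S_\gamma\subseteq S\setminus(\gamma+1)$ such that, for $\alpha\in S_\gamma$,
the set $a_{(\gamma,\alpha)}\cap\alpha$ is a fixed $b_\gamma$ and the type of
$(\gamma,\alpha)$ is a fixed $\tau_\gamma$. Next, there is a stationary
$S'\subseteq S$ on which $b_\gamma\cap\gamma$ is a fixed set $b$ and
$\tau_\gamma$ is constant. Choose, in this order:
\begin{enumerate}
\item[$\bullet$] $\gamma_0<\gamma_1$ in $S'$ with
$b_{\gamma_0}\subseteq\gamma_1$;
\item[$\bullet$] $\alpha_1\in S_{\gamma_1}$;
\item[$\bullet$] $\alpha_0\in S_{\gamma_0}$ with
$a_{(\gamma_1,\alpha_1)}\subseteq\alpha_0$.
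\end{enumerate}
Put $v=(\gamma_0,\alpha_0)$ and $u=(\gamma_1,\alpha_1)$. Then $u$ is nested in
$v$, and
\[
a_v\cap\gamma_0=a_u\cap\gamma_1=b,\qquad
a_v\cap a_u=b_{\gamma_0}\cap a_u=b.
\]
So $p_v,p_u$ are twins with root $b$, and \ref{c:amalg}(2) gives a common
extension $q$. The conditions $x_v,x_u$ have the same digraph. They agree on
their common support, since it is contained in $b$. By \ref{c:P}(3), $q$ forces
that their union $x$ extends both.

Now $(q,x)$ forces that $v\to u$ and, by \ref{d:A}(f), that $w(v,u)=b$. We have
$b\subseteq W_v\cap W_u$ and $|b|<\sigma$. As $u$ and $v$ have the same type,
$(q,x)$ also forces $\dot n_v=\dot n_u$ and
$\dot\nu_v\rest b=\dot\nu_u\rest b$.
\end{proof}

\begin{claim}\label{c:pres}
Every $\lambda$-strategically closed forcing preserves $\Tw(\sigma)$.
\end{claim}

\begin{proof}
Let names $\dot\nu_v,\dot n_v$ be given. Below any condition, build a decreasing
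sequence of length $\lambda$ which decides the pairs $(\dot\nu_v,\dot n_v)$ one
at a time. This is possible since $|W_v|<\lambda$. Apply \ref{d:tw}(d) in the
ground model to the decided values. Some member of the sequence decides the
values at both ends of the resulting arrow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
1) Force with $\bbA(\sigma)*\dot\bbP(\lambda)$, and use \ref{c:tw},
\ref{c:P}(5) and \ref{c:main}.

\smallskip\noindent
2) The complete graph on $\omega_1$ witnesses $\GAP(\aleph_1)$. For the other
cardinals use the Easton support iteration which, at each regular uncountable
$\theta$, forces with $\bbA(\theta)*\dot\bbR_\theta$. Here $\dot\bbR_\theta$
names $\bbP(\theta)$ if $\theta$ is the successor of a regular uncountable
cardinal, and is trivial otherwise. This iterand is $\theta$-strategically
closed, is $\theta^+$-c.c., and has a dense subset of cardinality $\theta^+$.

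So the standard factor analysis of such iterations applies; see \cite{Cu}. ZFC
is preserved and no $\omega$-sequences are added. For regular uncountable
$\theta$, the iteration through stage $\theta$ is $\theta^+$-c.c.\ and has a
dense subset of cardinality $\theta^+$, while the rest adds no
$\theta$-sequences. Hence cofinalities and GCH are preserved, both at each
stage and at the end.

Let $\lambda=\sigma^+$. By \ref{c:tw}(2), $\Tw(\sigma)$ holds after stage
$\sigma$. By \ref{c:pres} it still holds after forcing with $\bbA(\lambda)$. By
\ref{c:main}, $\GAP(\lambda)$ holds after stage $\lambda$. Later stages add no
subsets of $\lambda$, so they add neither subgraphs nor colourings of the
witness.

\smallskip\noindent
3) Take a disjoint union of witnesses to $\GAP(\lambda)$ for $\lambda\in A$.
The chromatic number of a subgraph is the supremum of the chromatic numbers of
its parts.
\end{proof}

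\begin{conclusion}
If {\rm ZFC} is consistent, then so is {\rm ZFC + GCH} together with the
following statements.
\begin{enumerate}
\item[$(a)$] Some graph of size and chromatic number $\aleph_2$ has no subgraph
of chromatic number $\aleph_1$.
\item[$(b)$] For every uncountable cardinal $\mu$ there are graphs of
arbitrarily large chromatic number with no subgraph of chromatic number $\mu$.
\end{enumerate}
\end{conclusion}

\begin{proof}
Apply Theorem \ref{t:main}(2) over $L$.
\end{proof}

\begin{remark}
We have not obtained $\GAP(\lambda)$ with GCH when $\lambda$ is inaccessible or
the successor of a singular cardinal. Nor do we decide whether a positive
answer to Galvin's problem, for all graphs at once, is consistent.
\end{remark}

\end{document}
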